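\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{recol}[thm]{Recollection}
\newtheorem{constr}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\map}{\operatorname{map}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GL}{\mathrm{GL}}
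\newcommand{\St}{\mathrm{St}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pcom}{{}^{\wedge}_p}

\begin{document}
\title{The uniqueness of vector bundles over classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compact connected Lie groups $G$ for which every complex vector bundle over $BG$ is determined by its restriction to a maximal torus, or equivalently by its rank and rational Chern classes. They are exactly the groups without three pairwise orthogonal roots. For all other groups, such as $\SU(6)$, $\Sp(3)$ and $\Spin(7)$, there are uncountably many bundles with the same character, and cancellation fails. The proof resembles that of the classification of $2$-compact groups: passing to centralizers and central quotients leaves finitely many root data, which are decided by higher limits over the category of radical subgroups.
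\end{abstract}

\maketitle

\section{Introduction}

This paper settles when a complex vector bundle over the classifying space of a compact connected Lie group is determined by its restriction to a maximal torus.

Let $G$ be such a group, with maximal torus $T$, maximal torus normalizer $N$ and Weyl group $W$. Write $\Vect(BG)=\coprod_n[BG,B\U(n)]$ for the monoid of complex vector bundles over $BG$. The restriction of a bundle to $BT$ comes from a unique representation of $T$ \cite{No91}, which is $W$-invariant. Each bundle thus has a \emph{character} in $R(T)^W=R(G)$. It carries the same information as the rank and the rational Chern classes.

\begin{thm}\label{main}
Let $G$ be a compact connected Lie group. The character map $\Vect(BG)\to R(G)$ is injective if and only if $G$ does not have three pairwise orthogonal roots.
\end{thm}

How much of a map $BG\to BH$ is seen by the maximal torus has been a basic question since the work of Adams--Mahmud \cite{AM76}. The torus detects self-maps when $G$ is simple, by Jackowski--McClure--Oliver \cite{JMO92}, and it detects self-equivalences of connected $p$-compact groups, as part of their classification \cite{AG09}. For orthogonal targets, examples of non-uniqueness go back to \cite{JMO95}. For unitary targets, Jackowski--Oliver \cite{JO96} proved the stable statement: two bundles with the same character become isomorphic after adding a third. Unstable results on constructing and splitting bundles are due to Ziemia\'nski \cite{Zi08} and Lubawski--Ziemia\'nski \cite{LZ16}; see \cite{CCM20} for $p$-local finite groups. We are not aware of a published example of two non-isomorphic complex bundles with the same character.

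The theorem has a sharper form. Call $\rho\in R(G)$ \emph{$p$-positive} if its restriction to every $p$-toral subgroup is an actual representation, and \emph{positive} if this holds for all primes $p$. Characters of bundles are positive.

\begin{thm}\label{precise}
Let $G$ be a compact connected Lie group.
\begin{enumerate}
\item Suppose that the root system of $G$ is empty or of type
\begin{equation}\label{list}
A_1,\ A_2,\ A_3,\ A_4,\ B_2,\ G_2,\ A_1\times A_1,\ A_1\times A_2,\ A_2\times A_2.
\end{equation}
Then every positive character is the character of exactly one vector bundle over $BG$.
\item In all other cases, some positive character is the character of uncountably many pairwise non-isomorphic vector bundles over $BG$.
\end{enumerate}
\end{thm}

Combined with the theorem of Jackowski--Oliver, this answers the cancellation problem.

\begin{cor}\label{cancel}
The monoid $\Vect(BG)$ has cancellation if and only if it is countable, and this happens if and only if $G$ does not have three pairwise orthogonal roots.
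\end{cor}

For instance, cancellation holds over $B\U(n)$ exactly for $n\le5$. Over $B\SO(3)^3$ we find uncountably many bundles of rank $91$ which agree even on the maximal torus normalizer (Example~\ref{example}).

\subsubsection*{Outline of the proof}
Our plan resembles the one by which Andersen and Grodal prove uniqueness of $2$-compact groups \cite{Gr05,AG09}. They use the root datum to move between a group, its central quotients and its centralizers, and they finish with a rigidification problem over the radical orbit category of \cite{JMO92}. Their obstruction groups vanish. Ours need not, and the task is to find out when they do.

Section~\ref{sec:limits} shows that one higher limit $H^2(G;\Pi_\rho)$ governs the problem. Section~\ref{sec:reduction} lifts classes in this group from the centralizer of a torus to $G$. This reduces non-uniqueness to five root systems of rank three. Section~\ref{sec:top} sets up the calculation, with the $\Lambda$-functors of \cite{JMO92,Gr02} and Oliver's list of radical subgroups \cite{Ol94}; these tools were applied to vector bundles in \cite{Zi08,LZ16}. Sections~\ref{sec:unique} and~\ref{sec:nonunique} prove the two parts of Theorem~\ref{precise}. The non-zero classes come from two characters which share constituents on the finite radical subgroups and on no others.

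\section{Vector bundles and higher limits}\label{sec:limits}

Fix a prime $p$. A compact Lie group $P$ is \emph{$p$-toral} if its identity component $P^\circ$ is a torus and $P/P^\circ$ is a $p$-group. A $p$-toral subgroup of $G$ is \emph{radical} if $\Gamma_P=N_G(P)/P$ is finite and has no non-trivial normal $p$-subgroup. Let $\bO_p(G)$ be the category of orbits $G/P$ with $P$ $p$-toral, and $\bO^r_p(G)$ the full subcategory with $P$ radical.

A \emph{coefficient system} $F$ is a contravariant functor from the homotopy category of $\bO_p(G)$ to $\Z_p$-modules. We write $F(P)$ for its values. Let $E_G$ be a $G$-CW complex with $p$-toral isotropy groups and with $E_G^P$ contractible for all $p$-toral $P$, and let $H^*(G;F)$ be its Bredon cohomology. We use this notation for finite groups too.

\begin{recol}\label{rec:orbit}
The following facts are from \cite{JMO92} and \cite[\S\S1--2]{JO96}.
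\begin{enumerate}
\item The category $\bO^r_p(G)$ is equivalent to a finite category, and the map $\hocolim_{\bO_p^r(G)}EG/P\to BG$ is an $\F_p$-equivalence. We have $H^s(G;F)=\lim^s_{\bO^r_p(G)}F$. There is a least integer $d_p(G)$ such that these groups vanish for all $F$ and all $s>d_p(G)$.
\item Every $p$-toral subgroup is conjugate into $N$. A radical subgroup contains its centralizer. The radical subgroups of $G$ are the preimages of those of $G/Z(G)$, and those of a product are the products of radical subgroups.
\item The Mackey functor $\mathcal R(P)=\Z_p\otimes R(P)$ has $H^s(G;\mathcal R)=0$ for $s>0$.
\end{enumerate}
\end{recol}

For a $p$-positive character $\rho$, let $\Pi_\rho(P)\subseteq\mathcal R(P)$ be the span of the irreducible constituents of $\rho|_P$. This is a subfunctor of $\mathcal R$, unchanged if $\rho$ is replaced by a positive multiple.

\begin{recol}\label{rec:maps}
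Let $P$ be $p$-toral. By Dwyer--Zabrodsky \cite{DZ87} and Notbohm \cite{No91}, each bundle over $BP$ comes from a unique representation. If its irreducible constituents have multiplicities $m_i$, then the corresponding component of $\map(BP,B\U(n)\pcom)$ is $\prod_iB\U(m_i)\pcom$, via the natural map from the classifying space of the centralizer \cite[Thm.~3.2]{JMO92}.

The elements of $p$-power order are dense in $P$, and each is conjugate into $T$. So a bundle over $BG$ with character $\rho$ restricts to $\rho|_P$ on $BP$, and $\rho$ is positive. For a positive character $\rho$ of dimension $n$ put
\[
\cM_p(\rho)=\holim_{\bO^r_p(G)}\map(EG/P,B\U(n)\pcom)_{\rho|_P}.
\]
The spaces in this diagram have $\pi_1=\pi_3=0$ and $\pi_2=\Pi_\rho$. By the arithmetic square \cite[Thm.~3.1]{JMO92}, the bundles with character $\rho$ correspond bijectively to $\prod_p\pi_0\cM_p(\rho)$.
\end{recol}

\begin{prop}\label{criterion}
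Let $\rho$ be a positive character.
\begin{enumerate}
\item If $d_p(G)\le3$ and $H^3(G;\Pi_\rho)=0$, then $\pi_0\cM_p(\rho)$ is in bijection with $H^2(G;\Pi_\rho)$.
\item If $H^2(G;\Pi_\rho)\otimes\Q\neq0$ for some prime, then a multiple of $\rho$ is the character of uncountably many bundles.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The map to the diagram of second Postnikov sections has $3$-connected fibers, so it induces a bijection on components of homotopy limits. The homotopy limit of the latter diagram is non-empty, since the obstruction lies in $H^3(G;\Pi_\rho)$. Its components form a torsor under $H^2(G;\Pi_\rho)$.

(2) Fix any prime $p$. For radical $P$, let $\cV(P)$ be the classifying space of the topological groupoid of $G$-vector bundles over $G/P$ whose fiber is a sum of constituents of $\rho|_P$. Direct sum and group completion give a diagram $k$ of connective spectra on $\bO^r_p(G)$. Each $k(P)$ is a finite sum of copies of $ku$. For $j\ge0$ the functor $\pi_{2j}k$ is the integral form $\Pi^\Z_\rho$ of $\Pi_\rho$.

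We claim that the spectral sequence for $\holim k$ has torsion differentials. The space $\cV(P)$ is also the realization of the simplicial groupoid of Hermitian $P$-bundles over $\Delta^\bullet$, with fibers as above and with invariant connection; see \cite{BNV16} for this model. Such a bundle is a sum $\bigoplus_UE_U\otimes U$ over irreducibles $U$. We assign to it the Chern--Weil form
\[
\sum_U\mathrm{ch}(E_U)\otimes U\ \in\ \prod_{j\ge0}\Omega^{2j}_{\mathrm{cl}}(\Delta^\bullet)\otimes\Pi^\Z_\rho(P).
\]
This is additive, invariant under isomorphism, and natural in $G/P$. The simplicial group of closed $2j$-forms is a $K(\R,2j)$. We therefore get a map of diagrams $k\to\prod_j\Sigma^{2j}H(\R\otimes\Pi^\Z_\rho)$, which is an isomorphism on $\R\otimes\pi_*$. The spectral sequence of the target has no differentials, and the claim follows.

The spectral sequence for $\holim k\pcom$ is obtained by tensoring with $\Z_p$, and it vanishes in filtration above $d_p(G)$. Hence the image of
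\[
e\colon\pi_0\holim k\pcom\longrightarrow H^0(G;\Pi_\rho)
\]
contains a positive multiple of $\rho$. If $H^2(G;\Pi_\rho)\otimes\Q\ne0$, then $\ker e$ is a $\Z_p$-module of positive rank, and so is uncountable.

By Recollection~\ref{rec:maps}, $\cM_p(m\rho)$ is the homotopy limit of the $p$-completed components $\cV(P)_{m\rho}$. The group completion map on such a component is a product of maps $B\U(m')\to B\U$ with $m'\ge m$, so it is $2m$-connected. Thus $\pi_0\cM_p(m\rho)$ maps onto $e^{-1}(m\rho)$ once $2m>d_p(G)+1$. Choose one $m$ which is large and divisible enough for all primes dividing $|W|$. For the other primes $T$ is the only radical subgroup, $d_p(G)=0$, and (1) applies. The result now follows from Recollection~\ref{rec:maps}.
\end{proof}

\section{Reduction via centers and centralizers}\label{sec:reduction}

By Recollection~\ref{rec:orbit}(2), the category $\bO_p^r(G)$ depends only on the root system. In particular, pulling $\rho$ back from a central quotient does not change $H^*(-;\Pi_\rho)$.

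\begin{lemma}\label{isogeny}
Let $G'$ have the same root system as $G$, and let its commutator subgroup be simply connected. If $H^s(G';\Pi_\rho)=0$ for all $p$-positive $\rho$, then the same holds for $G$.
\end{lemma}

\begin{proof}
Decomposing $\rho$ under the center splits $\Pi_\rho$ as a direct sum, so we may assume that $\rho$ has a central character. Let $G_{sc}=[G',G']$. Each radical subgroup of $G$ is generated by $Z(G)$ and the image of the corresponding subgroup of $G_{sc}$. Hence pullback along $G_{sc}\to G$ does not change $\Pi_\rho$. For the same reason, $\Pi_\rho$ does not change when we then extend $\rho$ to $G'$ by extending its central character.
\end{proof}

\begin{lemma}\label{product}
Suppose that $d_p(G')\le1$, that $H^1(G';\Pi_\rho)=0$ for all $p$-positive $\rho$, and that $d_p(G'')\le d$. Then $d_p(G'\times G'')\le d+1$, and $H^{d+1}(G'\times G'';\Pi_\rho)=0$ for all $p$-positive $\rho$.
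\end{lemma}

\begin{proof}
Take the limit over $\bO_p^r(G')$ first. For fixed $P''\le G''$, the functor $\Pi_\rho(-\times P'')$ is the sum of the $\Pi_{\rho_U}$, where $U$ runs over the irreducibles of $P''$ and $\rho_U=\Hom_{P''}(U,\rho)$ is $p$-positive for $G'$.
\end{proof}

Write $X=\Hom(T,S^1)$. We need a supply of positive characters with prescribed weights.

\begin{constr}\label{iota}
Fix a positive multiple $q$ of $|W|$. For a representation $\theta$ of $T$ put
\[
f_G=\prod_{\alpha}\bigl(1+e^\alpha+\dots+e^{(q-1)\alpha}\bigr),\qquad
\iota_G(\theta)=f_G\sum_{w\in W}w\theta\ \in R(G),
\]
where $\alpha$ runs over all roots. If $x\in N\setminus T$, then $\mathrm{Ad}(x)$ has a non-trivial $q$th root of unity as an eigenvalue, so $f_G$ vanishes at the conjugates of $x$ in $T$. It follows that
\[
\iota_G(\theta)|_N=\Ind_T^N(f_G\theta).
\]
In particular $\iota_G(\theta)$ is positive. Since $f_G$ has the weight $0$, the restriction of $\iota_G(\theta)$ to a subgroup $P\le N$ contains every irreducible of $P$ which shares a character of $P\cap T$ with $\theta$. We call a character \emph{special} if it has the form $V+\iota_G(\theta)$ with $V$ a representation of $G$.
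\end{constr}

\begin{prop}[Centralizer reduction]\label{levi}
Let $L\le G$ be the Levi subgroup of a set of simple roots. Let $Z=Z(L)^\circ$, so that $L=C_G(Z)$, and put $\bar L=L/Z$. Let $\bar\rho$ be a special character of $\bar L$, formed with the same $q$ as for $G$, and let $x\in H^2(\bar L;\Pi_{\bar\rho})$. Then $G$ has a special character $\rho$ such that $x$ lies in the image of a homomorphism $H^2(G;\Pi_\rho)\to H^2(\bar L;\Pi_{\bar\rho})$.
\end{prop}

\begin{proof}
Let $\omega$ be the sum of the positive roots not in $L$. It extends to a character of $L$, has stabilizer $W_L$, and is orthogonal to the weights which are trivial on $Z$. For $w\notin W_L$ we have $(w\omega,\omega)<(\omega,\omega)$, so $w\omega|_Z\ne\omega|_Z$. Put $\mu=m\omega$. Given a finite set $\Omega\subseteq X$, for large $m$ we have
\begin{equation}\label{generic}
(w\mu+\gamma)|_Z\ne\mu|_Z\qquad\text{for all }w\notin W_L,\ \gamma\in\Omega.
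\end{equation}
We use this for finitely many sets $\Omega$, none of which depends on $m$.

\smallskip\noindent\emph{Step 1: Slices.}
For $P$ $p$-toral, consider the homomorphisms $j\colon Z\to P$ given by conjugation in $G$. The conjugation identifies $C_P(j)$ with a subgroup of $L$, which is $p$-toral since $P^\circ\le C_P(j)$. The space $(G/P)^Z$ is the disjoint union of the orbits $L/C_P(j)$, over the finitely many $P$-conjugacy classes of such $j$. Hence $E_G^Z$ is a model for $E_{\bar L}$. A coefficient system $F$ for $\bar L$ gives one for $G$, namely
\[
F^\uparrow(P)=H^0_{\bar L}((G/P)^Z;F)=\bigoplus_{(j)}F(C_P(j)/Z),
\]
and comparing cellular cochains gives $H^*(G;F^\uparrow)=H^*(\bar L;F)$.

For a representation $U$ of $P$, let $U_j$ be the subspace on which $Z$ acts through $j$ by $\mu$. The \emph{slice} $s(U)=(U_j\otimes\mu^{-1})_j$ defines a natural transformation $s\colon\mathcal R\to\mathcal R^\uparrow$.

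\smallskip\noindent\emph{Step 2: Lifting $x$.}
For a finite Weyl group invariant set $I$ of weights, let $\mathcal R_I(P)$ be spanned by the irreducibles whose $P^\circ$-weights, after conjugating $P^\circ$ into the maximal torus, are restrictions of elements of $I$. These subfunctors exhaust $\mathcal R$. By Recollection~\ref{rec:orbit}(1) and (3), we can choose such a set $I$ for $\bar L$, containing the weights of $\bar\rho$, so that $x$ maps to zero in $H^2(\bar L;\mathcal R_I)$. Let $\Pi^+=\mathcal R_{W(\mu+I)}$, a coefficient system for $G$.

Let $U\in\Pi^+(P)$ be irreducible, and assume $P^\circ\le T$. Every $j$ is then given by an element of $W$. By \eqref{generic}, each $P^\circ$-weight of $U$ restricts to $\mu$ along at most one $j$, and the weights of $U_j\otimes\mu^{-1}$ come from $I$. So the $U_j$ form a direct sum, whose summands are permuted by $P$. If some $U_j$ is non-zero, it follows that $U=\Ind_{C_P(j)}^PU_j$, that $U_j$ is irreducible, and that $j$ is unique up to conjugacy.

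Conversely, let $\bar U\in\mathcal R_I(C_P(j)/Z)$ be irreducible. A constituent of $\Ind_{C_P(j)}^P(\mu\otimes\bar U)$ lies in $\Pi^+(P)$, and it has slice $\bar U$ by Frobenius reciprocity. Thus $s\colon\Pi^+\to\mathcal R_I^\uparrow$ kills some basis elements and maps the others bijectively to a basis.

Let $\Pi'\subseteq\Pi^+$ be the preimage of $\Pi_{\bar\rho}^\uparrow$. Then $\Pi^+/\Pi'\cong(\mathcal R_I/\Pi_{\bar\rho})^\uparrow$. Since $x$ is the coboundary of a class in $H^1(\bar L;\mathcal R_I/\Pi_{\bar\rho})$, it lifts along $s$ to $H^2(G;\Pi')$.

\smallskip\noindent\emph{Step 3: The character $\rho$.}
It remains to find a special $\rho$ with slice $\bar\rho$, meaning that the part of $\rho|_L$ with $Z$-weight $\mu$ is $\mu\otimes\bar\rho$, such that $\Pi'\subseteq\Pi_\rho$ on radical subgroups. For then $s$ factors as $\Pi'\to\Pi_\rho\to\Pi^\uparrow_{\bar\rho}$.

Write $\bar\rho=V+\iota_{\bar L}(\theta)$. Let $\lambda_i$ be the highest weights of the summands of $V$, and let $V'$ be the sum of the irreducible representations of $G$ with highest weights $\mu+\lambda_i$. Its slice is $V$. The slice of $\iota_G(e^{\mu-(q-1)\omega}\theta)$ is $\iota_{\bar L}(\theta)$: by \eqref{generic} only $w\in W_L$ contribute, and the only term of $f_G/f_L$ with $Z$-weight $(q-1)\omega$ is its top term. So
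\[
\rho_1=V'+\iota_G(e^{\mu-(q-1)\omega}\theta)
\]
has slice $\bar\rho$. By Frobenius reciprocity it contains every irreducible in $\Pi'(P)$ with non-zero slice.

Represent the radical subgroups by finitely many $P\le N$. Choose a finite set $B\subseteq X$ whose restrictions include all characters of the groups $(P\cap T)/P^\circ$. Let $U\in\Pi^+(P)$ be irreducible with $s(U)=0$. It has a $P^\circ$-weight coming from some $w(\mu+I)$, and ${}^wZ\not\le P$ because $s(U)=0$. Pick $\nu\in w(\mu+I)+B$ whose restriction to $P\cap T$ occurs in $U$. Pick $\xi\in X$ which is trivial on $P\cap T$ but not on ${}^wZ$.

Then $\iota_G(e^{\nu+t\xi})$ contains $U$ for every integer $t$. For large $t$ its slice is zero, that is, no weight of $f_Ge^{\nu+t\xi}$ agrees with $w'\mu$ on ${}^{w'}Z$ for any $w'\in W$. This is clear if $\xi$ is non-trivial on ${}^{w'}Z$. Otherwise $w'\notin wW_L$, and it follows from \eqref{generic}. Adding one such character to $\rho_1$ for each of the finitely many $U$ gives $\rho$.
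\end{proof}

\section{The top higher limit}\label{sec:top}

Let $\Gamma$ be a finite group and $M$ a $\Z_p\Gamma$-module. Then $\Lambda^*(\Gamma;M)$ denotes the cohomology of the coefficient system with value $M$ at the trivial subgroup and zero elsewhere. We use the following from \cite[\S\S5--6]{JMO92}.
\begin{itemize}
\item If $F$ is concentrated on the class of a radical subgroup $P$, then restriction along the preimage functor $\bO_p(\Gamma_P)\to\bO_p(G)$ gives $H^*(G;F)\cong\Lambda^*(\Gamma_P;F(P))$.
\item The fixed point functor $Q\mapsto M^Q$ has no higher limits.
\item If a Sylow subgroup $Q$ of $\Gamma$ has order $p$, then $\Lambda^*(\Gamma;M)$ is $M^{N_\Gamma(Q)}/M^\Gamma$, in degree one.
\end{itemize}
We write $\Lambda^s_\rho(P)=\Lambda^s(\Gamma_P;\Pi_\rho(P))$. If $Q$ is a minimal non-trivial radical subgroup of $\Gamma$, the part of the fixed point functor supported on subconjugates of $Q$ gives a connecting map
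\[
\partial_Q\colon\Lambda^{s-1}(N_\Gamma(Q)/Q;M^Q)\longrightarrow\Lambda^s(\Gamma;M).
\]

We will repeatedly be in the following situation. All $\Lambda^s_\rho(P)$ vanish for $s>d$, and $\Lambda^d_\rho(P)$ vanishes except at minimal radical subgroups $P_i$. Filtering $\Pi_\rho$ shows that $H^d(G;\Pi_\rho)$ is a quotient of $\bigoplus_i\Lambda^d_\rho(P_i)$. If $P'$ is a radical subgroup whose proper radical subgroups are minimal, then the image of the connecting map
\[
\Lambda^{d-1}_\rho(P')\longrightarrow\bigoplus_i\Lambda^d_\rho(P_i)
\]
dies in this quotient. We say that $P'$ \emph{kills} it. The $i$th component is zero unless $P_i$ is subconjugate to $P'$, and otherwise it is computed as follows.

\begin{lemma}\label{connecting}
Let $P<P'$ be radical, with no radical subgroup in between. Suppose that $Q=N_{P'}(P)/P$ is a minimal non-trivial radical subgroup of $\Gamma_P$, that $N_G(P)$ is transitive on the conjugates of $P'$ containing $P$, and that $N_G(P)\cap N_G(P')$ maps onto both $N_{\Gamma_P}(Q)$ and $\Gamma_{P'}$. Then $\Gamma_{P'}\cong N_{\Gamma_P}(Q)/Q$, and the connecting map $\Lambda_\rho^{s-1}(P')\to\Lambda_\rho^s(P)$ is induced by restriction $\Pi_\rho(P')\to\Pi_\rho(P)^Q$, followed by $\partial_Q$.
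\end{lemma}

\begin{proof}
Let $F$ be the subquotient of $\Pi_\rho$ supported on the subgroups lying between conjugates of $P$ and $P'$. By transitivity, its pullback to $\bO_p(\Gamma_P)$ is supported on subconjugates of $Q$. It maps by restriction to the corresponding part of the fixed point functor of $M=\Pi_\rho(P)$. This gives a map of long exact sequences, which is the identity on $\Lambda^s(\Gamma_P;M)$.

The preceding terms are identified with $\Lambda^{s-1}(\Gamma_{P'};\Pi_\rho(P'))$ and $\Lambda^{s-1}(\Gamma_{P'};M^Q)$ by means of two functors $\bO_p(\Gamma_{P'})\to\bO_p(G)$. These take preimages in $N_G(P')$ and in $N_G(P)\cap N_G(P')$ respectively. Inclusion is a natural transformation between them, so the map on these terms is induced by restriction.
\end{proof}

For the rest of the section $p=2$. Let $\tau\in\Sigma_3$ be a transposition, and put
\[
\delta M=\Lambda^1(\Sigma_3;M)=M^\tau/M^{\Sigma_3}.
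\]
This functor is right exact. It vanishes on permutation modules with orbits of length at most two. An orbit $\{a,b,c\}$ with $\tau a=a$ contributes one copy of $\Z_2$, generated by $a\equiv-(b+c)$. In wreath products $\sigma$ denotes the swap of the first two factors, and $K\le\Sigma_4$ is the normal four-group.

\begin{lemma}\label{lambda}
\leavevmode
\begin{enumerate}
\item $\Lambda^s(\Sigma_3\times\Gamma';M)=\Lambda^{s-1}(\Gamma';\delta M)$, and $\partial_\tau$ is induced by $M^\tau\to\delta M$.
\item $\Lambda^*(\Sigma_3\wr C_2;M)$ is concentrated in degree two, and $\partial_\sigma$ is injective. The map $\partial_\tau$ induces a surjection $\delta\delta M\to\coker\partial_\sigma$, where $\delta$ is applied once for each factor. This surjection kills the image of $M^{\langle\tau\rangle\wr C_2}$.
\item $\Lambda^*(\Sigma_5;M)$ is concentrated in degree two, and $\partial_{(12)}$ is onto. It vanishes for the permutation modules of rank one and five. For the permutation module on two-element subsets it is $\Z_2$, generated by the image under $\partial_{(12)}$ of $13+14+23+24$.
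\item For $\Gamma=\GL_3(\F_2)$ or $\Sp_4(\F_2)$, $\Lambda^*(\Gamma;M)$ is concentrated in degree two. It vanishes for permutation modules with orbits of length at most $8$ or $16$ respectively.
\item The map $\partial_Q\colon\Lambda^{*-1}(\Sigma_3^2;M^Q)\to\Lambda^*(\Gamma;M)$ is a rational isomorphism in two cases:
\begin{enumerate}
\item $\Gamma=\Sigma_7$, $Q=K$, and $M$ is a summand of $\mathcal R(\OO(1)^7)$;
\item $\Gamma=\Sigma_3\wr\Sigma_3$, $Q=\langle\sigma\rangle$, and $M$ is a summand of $\mathcal R(Q_8^3)$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows by taking the limit in two stages.

In (2) and (3) the non-trivial radical subgroups are a dihedral Sylow subgroup $D$ and two subgroups $Q_1,Q_2$ with $N_\Gamma(Q_i)/Q_i=\Sigma_3$. The normalizers of these generate $\Gamma$. Acyclicity of the fixed point functor shows that only $\Lambda^2$ can be non-zero, and that there is an exact sequence
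\[
0\to M^\Gamma\to M^D\to\delta(M^{Q_1})\oplus\delta(M^{Q_2})\xrightarrow{\partial_{Q_1}+\partial_{Q_2}}\Lambda^2(\Gamma;M)\to0 .
\]

In (2), $Q_1=\langle\tau\rangle\times1$ and $Q_2=\langle\sigma\rangle$. Already $D$ and $N_\Gamma(Q_1)$ generate $\Gamma$, so $\partial_\sigma$ is injective. Its cokernel is $M^{\langle\tau\rangle^2}/(M^{\langle\tau\rangle\times\Sigma_3}+M^D)$. The denominator contains every $y\in M^{\Sigma_3\times\langle\tau\rangle}$, because $y+\sigma y\in M^D$. So the cokernel is the quotient of $\delta\delta M$ by the image of $M^D$.

In (3), $Q_1=\langle(12)\rangle$ and $Q_2=K$. The map $M^D\to\delta(M^K)=M^D/M^{\Sigma_4}$ is onto, hence so is $\partial_{(12)}$. For the trivial module both $\delta$-terms vanish. For the module of rank five, $\delta(M^K)=0$, and $\delta(M^{Q_1})$ is generated by the point $5\in M^D$. For two-element subsets, $\delta(M^{Q_1})$ has basis $u=[34]$ and $v=[13+14+23+24]$, and $\delta(M^K)$ has basis $w=[12+34]$. The three orbit sums of $D$ map to $u+w$, $v-w$ and $-u-v$. The cokernel is therefore free on $v$.

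(4) Here $\Lambda^*(\Gamma;M)$ is $\Hom_\Gamma(\St,M)$ in degree two \cite{Gr02}. The Steinberg module is rationally irreducible, of dimension $8$ or $16$.

(5) Let $\cU$ be a conjugation invariant, upward closed collection of $2$-subgroups of $\Gamma$. Consider the part of the fixed point functor supported off $\cU$. Its cochain complex is $\Hom_\Gamma(C_*(E_\Gamma,E_\cU),M)$, where $E_\cU=\bigcup_{Q\in\cU}E_\Gamma^Q\simeq|\cU|$. Its rational cohomology is thus $\Hom_\Gamma(\tilde H_{*-1}(|\cU|;\Q),M\otimes\Q)$. We choose $\cU$ so that $1$ and $Q$ are the only radical subgroups outside it, up to conjugacy, and show that this group vanishes.

In case (a), let $\cU$ consist of the $2$-subgroups containing a transposition. Passing to the subgroup generated by transpositions identifies $|\cU|$ with the matching complex on seven points. By Bouc \cite{Bo92}, its reduced rational homology is the sum of the Specht modules of self-conjugate partitions, here just $(4,1,1,1)$. But $M$ is a permutation module on subsets, and involves only partitions with at most two rows.

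In case (b), let $\cU$ consist of the $2$-subgroups which meet $\Sigma_3^3$ non-trivially. Then $|\cU|$ is equivalent to the join of three copies of a three-point set. Its reduced homology is $\St^{\otimes3}$, with the factors permuted with signs. The Steinberg module $\St$ of $\Sigma_3$ occurs just once in $\mathcal R(Q_8)$, so this representation does not occur in $\mathcal R(Q_8)^{\otimes3}$.
\end{proof}

\begin{recol}\label{rec:radical}
Let $Q_\infty$ be the maximal torus normalizer of $\Sp(1)$. Inside $\U(2)$ put $J=S^1\circ Q_8$ and $J_\infty=S^1\circ Q_\infty=S^1\wr C_2$.

By Oliver \cite{Ol94}, a radical $2$-subgroup of $\U(n)$, $\Sp(n)$ or $\OO(n)$ is a block product $\prod P_i^{m_i}$ of irreducible ones. We have $\Gamma_P=\prod\Gamma_{P_i}\wr\Sigma_{m_i}$, and the only condition is that $m_i\ne2,4$ if $\Gamma_{P_i}=1$. For $n\le7$ irreducible ones occur only in dimensions $1$, $2$ and $4$. Those we need are listed below, with $\Gamma_P$ in brackets.
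\[
\begin{array}{l|l}
\U(1)&S^1\ [1]\\
\U(2)&J\ [\Sigma_3],\quad J_\infty\ [1]\\
\U(4)&S^1\circ2^{1+4}\ [\Sp_4(\F_2)],\quad J\wr C_2\ [\Sigma_3],\quad S^1\wr K\ [\Sigma_3],\quad J_\infty\wr C_2\ [1]\\
\Sp(1)&Q_8\ [\Sigma_3],\quad Q_\infty\ [1]\\
\Sp(2)&2^{1+4}_-\ [\Sigma_5],\quad Q_8\wr C_2\ [\Sigma_3],\quad Q_\infty\circ D_8\ [\Sigma_3],\quad Q_\infty\wr C_2\ [1]\\
\OO(1),\OO(2)&\text{the whole group }[1]\\
\OO(4)&Q_8\circ Q_8\ [\Sigma_3\wr C_2],\quad Q_\infty\circ Q_8\ [\Sigma_3],\quad\OO(1)\wr K\ [\Sigma_3],\quad\OO(2)\wr C_2\ [1]
\end{array}
\]
Under $\Sp(2)\to\SO(5)$, the groups $2^{1+4}_-$ and $Q_\infty\circ D_8$ correspond to $\OO(1)^5$ and $\OO(2)\times\OO(1)^3$.

The non-trivial elementary abelian $2$-subgroups of $G_2$ have normalizers $\SO(4)$, $N$ and $2^3\cdot\GL_3(\F_2)$. Applying this to the involutions in $Z(P)$ shows that the radical subgroups of $G_2$ are $2^3\ [\GL_3(\F_2)]$, $Q_8\circ Q_8\ [\Sigma_3^2]$, $Q_\infty\circ Q_\infty\ [1]$, and three with $\Gamma_P=\Sigma_3$, namely $Q_\infty\circ Q_8$, $Q_8\circ Q_\infty$ and $T.2$.

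Every pair $P<P'$ used below satisfies the hypotheses of Lemma~\ref{connecting}. The normalizers can be read off from the list. For transitivity, a conjugate of $P'$ containing $P$ amounts to one of three things: an involution in a given class of $\Gamma_P$, a set of coordinate axes of a given size, or one of the three copies of $Q_\infty$ containing a factor $Q_8$.
\end{recol}

\begin{lemma}\label{onto}
Let $\rho$ be $2$-positive.
\begin{enumerate}
\item If $P$ is normal of finite index in $P'$, then $\Pi_\rho(P')\to\Pi_\rho(P)^{P'/P}$ is rationally onto. It is onto if the index is two.
\item Suppose that $P'$ is obtained from $P$ by enlarging a direct or central factor $Q_8$, $J$ or $\OO(1)^3$ to $Q_\infty$, $J_\infty$ or $\OO(2)\times\OO(1)$. Then $\Pi_\rho(P')\to\delta\Pi_\rho(P)$ is onto, where $\Sigma_3$ acts on that factor.
\end{enumerate}
\end{lemma}

\begin{proof}
Each constituent of $\rho|_P$ lies in a constituent of $\rho|_{P'}$. In (1) the latter restricts to a multiple of an orbit sum, and to the orbit sum itself if the index is two. In (2), $\Sigma_3$ has orbits of length one or three on the irreducibles of the small factor, and the irreducibles of the large factor have dimension at most two. So for an orbit $\{a,b,c\}\boxtimes U$ in $\rho|_P$, a constituent of $\rho|_{P'}$ containing $b\boxtimes U$ restricts to $(b+c)\boxtimes U$.
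\end{proof}

\section{First part of the proof: uniqueness}\label{sec:unique}

\begin{lemma}\label{rankone}
If $(G,p)$ is $(\U(2),2)$, $(\U(3),2)$ or $(\U(3),3)$, then $d_p(G)\le1$ and $H^1(G;\Pi_\rho)=0$ for all $p$-positive $\rho$.
\end{lemma}

\begin{proof}
Let $S$ be a maximal $p$-toral subgroup. In each case the other radical subgroups $P$ are minimal, and $\Gamma_P$ has a Sylow subgroup of order $p$. So $d_p(G)\le1$, and $H^1(G;\Pi_\rho)$ is the cokernel of $\Lambda^0_\rho(S)\to\bigoplus_P\Lambda^1_\rho(P)$. For $\U(2)$ this map is onto by Lemma~\ref{onto}(2).

For $\U(3)$ at $p=2$ we have $S=J_\infty\times S^1$, and the map is
\begin{equation}\label{u3}
\Pi_\rho(S)\longrightarrow\delta\Pi_\rho(T)\oplus\delta\Pi_\rho(J\times S^1).
\end{equation}
Its first component is onto by Lemma~\ref{onto}(1). A basis element $z$ of the second summand is an orbit $(\det^k\otimes\{a,b,c\})\boxtimes e^n$. A constituent of $\rho|_S$ containing $b$ has a weight $(k+j,k-j,n)$ with $j$ odd, and restricts to $b+c$. A constituent containing $a$ has such a weight with $j$ even, and restricts to $a$ or $1+a$. Both map to $\pm z$.

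Of these two, let $U$ be the one with $k+j\not\equiv n\pmod2$. Consider the weights in the $W$-orbit of $(k+j,k-j,n)$ which do not belong to $U$. Their first two coordinates have different parities. They therefore lie in constituents of $\rho|_S$ induced from $T$, and these restrict to $\Sigma_3$-invariant irreducibles of $J\times S^1$. Adding these constituents to $U$ gives an element which is $W$-invariant on $T$. It maps to $(0,\pm z)$, so \eqref{u3} is onto.

For $\U(3)$ at $p=3$ the radical subgroups are $S=S^1\wr C_3$ with $\Gamma_S=C_2$, and $P=S^1\circ3^{1+2}$ with $\Gamma_P=\mathrm{SL}_2(\F_3)$ \cite{Ol94}. The non-trivial orbits on the irreducibles of $P$ consist of $\det^k$ times the eight non-trivial characters of $P/S^1$. Each orbit in $\rho|_P$ contributes $\Z_3$ to $\Lambda^1_\rho(P)$, generated by the sum of the six characters which are non-trivial on $(P\cap T)/S^1$. A constituent of $\rho|_S$ containing one of the six is induced from $T$, and restricts to three of them. Its $\Gamma_S$-conjugate restricts to the other three. The sum of the two maps to the generator.
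\end{proof}

\begin{prop}\label{vanish}
If the root system of $G$ is in \eqref{list}, then for every prime $p$ we have $d_p(G)\le2$, and $H^2(G;\Pi_\rho)=0$ for all $p$-positive $\rho$.
\end{prop}

\begin{proof}
By Lemma~\ref{isogeny} we may take $G$ to be $\Sp(2)$, $G_2$, or a product of unitary groups. We may assume that $p$ divides $|W|$. The products at $p=2$, and $A_2\times A_2$ at $p=3$, follow from Lemmas~\ref{product} and~\ref{rankone}.

In the remaining cases with $p$ odd, a maximal $p$-toral subgroup $S$ has $|S/T|=p$, and $S/T$ fixes a subtorus of codimension $p-1$. Let $P\le S$ be radical, placed so that $N_S(P)/P$ contains a Sylow subgroup of $\Gamma_P$. Since $P$ contains its centralizer, either $P=T$, or $P$ contains some $x\in S\setminus T$ together with $T^x$. In the latter case $N_S(P)/P\cong(T/P\cap T)^x$. In both cases $|N_S(P)/P|\le p$, so $d_p(G)\le1$.

Now let $p=2$. In the four cases left, $d_2(G)\le2$ by Lemma~\ref{lambda} and Recollection~\ref{rec:radical}.

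\smallskip\noindent\emph{$G=G_2$.}
The subfunctor of $\Pi_\rho$ on $\bO^r_2(G)$ supported at $2^3$ is acyclic by Lemma~\ref{lambda}(4), so we divide it out. The only remaining term in degree two is $\Lambda^2_\rho(Q_8\circ Q_8)$. It is killed by $Q_\infty\circ Q_8$, by Lemmas~\ref{lambda}(1) and~\ref{onto}(2).

\smallskip\noindent\emph{$G=\Sp(2)$.}
The terms in degree two are at $2^{1+4}_-$ and $Q_8^2$. The irreducibles of $2^{1+4}_-$ form orbits of lengths $1,1,5,10$, and only the last contributes. Suppose that it occurs in $\rho$. The irreducibles of $\OO(2)\times\OO(1)^3$ have dimension at most two, so a constituent of $\rho$ on $Q_\infty\circ D_8$ containing the character $13$ restricts to $13+23$. Together with its conjugate under $(34)$ it gives the generator in Lemma~\ref{lambda}(3). Since $Q_\infty\circ D_8$ contains no conjugate of $Q_8^2$, it kills $\Lambda^2_\rho(2^{1+4}_-)$.

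For $M=\Pi_\rho(Q_8^2)$, the module $\delta\delta M$ is zero or generated by $a\boxtimes a$, which is fixed by $\langle\tau\rangle\wr C_2$. So $\partial_\sigma$ is an isomorphism by Lemma~\ref{lambda}(2). By Lemma~\ref{onto}(1), $Q_8\wr C_2$ kills what remains.

\smallskip\noindent\emph{$G=\U(4)$.}
The group $S^1\circ2^{1+4}$ has at most $16$ irreducibles with a given central character, so it contributes nothing. Let $M=\Pi_\rho(J^2)$. By Lemma~\ref{onto}(1), $J\wr C_2$ kills the image of $\partial_\sigma$. By Lemma~\ref{onto}(2), $\Lambda^1_\rho(J\times J_\infty)$ maps onto $\delta\delta M$. So $J\times J_\infty$ kills the rest, by Lemma~\ref{lambda}(2).

\smallskip\noindent\emph{$G=\U(5)$.}
Again $(S^1\circ2^{1+4})\times S^1$ contributes nothing. The other terms in degree two are at $T$, $P_1=J\times(S^1)^3$ and $P_2=J^2\times S^1$. For dimension reasons $(J\wr C_2)\times S^1$ contains no conjugate of $T$ or $P_1$. It therefore kills the image of $\partial_\sigma$ in $\Lambda^2_\rho(P_2)$.

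Next, $P'=J\times J_\infty\times S^1$ contains no conjugate of $T$. Apply the surjectivity of \eqref{u3} to the characters $\Hom_J(U,\rho)$ of $\U(3)$, for the irreducibles $U$ of the first factor $J$. Then apply $\delta$ in that factor. We find that
\[
\Lambda^1_\rho(P')\longrightarrow\Lambda^2_\rho(P_1)\oplus\delta\delta\Pi_\rho(P_2)
\]
is onto. By Lemma~\ref{lambda}(2), the terms at $P_1$ and $P_2$ are now both killed. Finally $J_\infty\times(S^1)^3$ kills $\Lambda^2_\rho(T)$, by Lemmas~\ref{lambda}(3) and~\ref{onto}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}(1)]
For a torus, $d_p(G)=0$ for all $p$. In this case and the others, Propositions~\ref{vanish} and~\ref{criterion}(1) show that each $\cM_p(\rho)$ is non-empty and connected. Now apply Recollection~\ref{rec:maps}.
\end{proof}

\section{Second part of the proof: non-uniqueness}\label{sec:nonunique}

In this section $p=2$. The critical root systems are
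\begin{equation}\label{minimal}
A_1\times A_1\times A_1,\quad A_1\times B_2,\quad A_1\times G_2,\quad B_3,\quad C_3 .
\end{equation}
For a representation $V$ of $G$, let $A_V\subseteq\Pi_V$ be the subfunctor which agrees with $\Pi_V$ on finite subgroups and is zero on infinite ones.

\begin{prop}\label{three}
Let $G$ be center-free, with root system in \eqref{minimal}.
\begin{enumerate}
\item $H^3(G;\Pi_\rho)\otimes\Q=0$ for all $2$-positive $\rho$.
\item $H^3(G;A_V)\otimes\Q\ne0$ for some representation $V$ of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{$G=\SO(3)\times G''$.} Part (1) follows from Lemmas~\ref{isogeny}, \ref{product} and~\ref{rankone}, since $d_2(G'')\le2$.

Let $V_3$ be the standard representation of $\SO(3)$. The only finite radical subgroup of $\SO(3)$ is the four-group, and $H^*(\SO(3);A_{V_3})$ is $\Z_2$ in degree one. By the K\"unneth formula, it suffices for (2) to find $V''$ with $H^2(G'';A_{V''})\otimes\Q\ne0$. For $\SO(3)^2$ take $V_3\boxtimes V_3$. For $G_2$ take a representation containing all irreducibles of $Q_8\circ Q_8$. Then $H^2=\delta\delta\mathcal R(Q_8\circ Q_8)=\Z_2$, since $2^3$ contributes nothing.

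For $\SO(5)$ take the adjoint representation $V''=\Sym^2\C^4$, and work in $\Sp(2)$. On $2^{1+4}_-$ it consists of the orbit of length ten, so $\Lambda^2_{V''}(2^{1+4}_-)$ has rank one. On $Q_8^2$ it consists of an orbit of six characters and one irreducible of dimension four. On $Q_8\wr C_2$ these combine to an orbit of three irreducibles and a fixed one. So $\Lambda^1_{V''}(Q_8\wr C_2)$ has rank one, and so does $\Lambda^2_{V''}(Q_8^2)$, by Lemma~\ref{lambda}(2). These are all the finite radical subgroups. We have total rank one in degree one and two in degree two, so $H^2$ has positive rank.

\smallskip\noindent\emph{Type $B_3$.}
We work in $\OO(7)=\SO(7)\times\{\pm1\}$, with characters trivial on $-1$. The finite radical subgroups are
\[
P_1=(Q_8\circ Q_8)\times\OO(1)^3,\qquad P_2=\OO(1)^7,\qquad P'=(\OO(1)\wr K)\times\OO(1)^3.
\]
By Lemma~\ref{lambda}, their $\Lambda$-groups are rationally concentrated in degrees $3$, $3$ and $2$. The infinite radical subgroups contribute only in degrees at most two. The group $(Q_8\circ Q_8)\times\OO(2)\times\OO(1)$ contains no conjugate of $P_2$, and it kills $\Lambda^3_\rho(P_1)$ by Lemmas~\ref{lambda}(1) and~\ref{onto}(2). After that, $P'$ kills $\Lambda^3_\rho(P_2)$ rationally, by Lemmas~\ref{lambda}(5) and~\ref{onto}(1). This proves (1).

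For (2) take $V=\bigwedge^4\C^7=\bigoplus_i\bigwedge^i\C^4\boxtimes\bigwedge^{4-i}\C^3$. The summand $\bigwedge^2\C^4$ gives an orbit of six characters of $Q_8\circ Q_8$, three $K$-orbits of characters of $\OO(1)^4$, and an orbit of three irreducibles of $\OO(1)\wr K$. For $i\ne2$ we get in each case a single irreducible or a single $K$-orbit, which contributes nothing. By Lemma~\ref{lambda}(1), (2) and (5), each of $\Lambda^3_V(P_1)$, $\Lambda^3_V(P_2)$ and $\Lambda^2_V(P')$ has rank one. So $H^3(G;A_V)$ has positive rank.

\smallskip\noindent\emph{Type $C_3$.}
We work in $\Sp(3)$. The finite radical subgroups are
\[
P_1=2^{1+4}_-\times Q_8,\qquad P_2=Q_8^3,\qquad P'=(Q_8\wr C_2)\times Q_8.
\]
Again they contribute rationally in degrees $3$, $3$ and $2$, and the infinite ones in degrees at most two. By the same lemmas, $2^{1+4}_-\times Q_\infty$ kills $\Lambda^3_\rho(P_1)$, and then $P'$ kills $\Lambda^3_\rho(P_2)$ rationally. This proves (1).

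For (2) take $V=\Sym^4\C^6=\bigoplus_i\Sym^i\C^4\boxtimes\Sym^{4-i}\C^2$, which is trivial on the center. The non-trivial linear characters of the last $Q_8$ occur only for $i=0,2$. Applying $\delta$ in that factor thus leaves the constituents of $1+\Sym^2\C^4$. By Lemma~\ref{lambda}(1) and (5) and the calculation for $\SO(5)$, each of $\Lambda^3_V(P_1)$, $\Lambda^3_V(P_2)$ and $\Lambda^2_V(P')$ has rank one. So $H^3(G;A_V)$ has positive rank.
\end{proof}

\begin{cor}\label{classes}
Let $G$ be as in Proposition~\ref{three}. For every choice of $q$ there is a special character $\rho$ with $H^2(G;\Pi_\rho)\otimes\Q\ne0$.
\end{cor}

\begin{proof}
Take $V$ as in Proposition~\ref{three}(2), and represent the radical subgroups by finitely many $P\le N$. Let $\theta$ be a representation of $T$ containing all characters of $P\cap T$ for each finite $P$. Choose $\lambda\in X$ which is non-trivial on all $W$-conjugates of the non-trivial tori $P^\circ$. Put $\rho'=\iota_G(e^{t\lambda}\theta)$ with $t$ large.

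If $P$ is finite, then $\rho'$ contains every irreducible of $P$. If $P$ is infinite, then $\rho'$ and $V$ have no $P^\circ$-weight in common. For $\rho=V+\rho'$ we therefore have an exact sequence
\[
0\to A_V\to\Pi_V\oplus\Pi_{\rho'}\to\Pi_\rho\to0
\]
on $\bO^r_2(G)$. By Proposition~\ref{three}, the connecting map $H^2(G;\Pi_\rho)\to H^3(G;A_V)$ is rationally a surjection onto a non-zero group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}(2)]
We first check that some three simple roots span a root system in \eqref{minimal}. If the Dynkin diagram has a multiple edge and any further node, these three nodes will do. If it is simply laced and has no three pairwise non-adjacent nodes, then it is of type $A_n$ with $n\le4$, or it has two components of type $A_1$ or $A_2$. So only the empty root system and those in \eqref{list} escape.

Let $L$ be the Levi subgroup of three such roots. Pulling back the character of Corollary~\ref{classes} from $L/Z(L)$ gives a special character $\bar\rho$ of $\bar L$ and an element of infinite order in $H^2(\bar L;\Pi_{\bar\rho})$. By Proposition~\ref{levi}, $G$ has a positive character $\rho$ with $H^2(G;\Pi_\rho)\otimes\Q\ne0$. Proposition~\ref{criterion}(2) completes the proof.
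\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cancel}]
Each root system in \eqref{minimal} has three pairwise orthogonal roots, and none in \eqref{list} does. So Theorem~\ref{main} follows from Theorem~\ref{precise}. In case (1) of that theorem, $\Vect(BG)$ embeds in the countable group $R(G)$. In case (2) it is uncountable. It then also fails to have cancellation, since bundles with equal characters have the same class in its Grothendieck group \cite{JO96}.
\end{proof}

\begin{example}\label{example}
Let $V_n$ be the irreducible representation of $\SO(3)$ of dimension $n$, and put $\psi=V_7-V_3$. On $\OO(2)$, the character $\psi$ is the sum of the irreducibles with weights $\pm2$ and $\pm3$. So it is positive, and shares no constituent with $V_3$ there. On the four-group it is the regular representation.

The proof of Corollary~\ref{classes} thus applies to $G=\SO(3)^3$ and
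\[
\rho=V_3\boxtimes V_3\boxtimes V_3+\psi\boxtimes\psi\boxtimes\psi .
\]
By Lemma~\ref{product}, $d_2(G)\le3$ and $H^3(G;\Pi_\rho)=0$. Proposition~\ref{criterion}(1) then gives uncountably many bundles of rank $27+64=91$ with character $\rho$ itself. The maximal torus normalizer $\OO(2)^3$ is $2$-toral, so all of them have isomorphic restrictions to its classifying space.
\end{example}

\end{document}
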